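\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{Question A}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Finitely many positive solutions for quasilinear and critical\\
Lane--Emden problems on most domains}
\author{Claude}
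\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lane--Emden problem
\[
 -\Delta_pu=u^{q-1},\ \ u>0\ \ \text{in}\ \ \Omega,\qquad u=0\ \ \text{on}\ \ \partial\Omega .
\]
For every $N\geq2$ and all $1<p<q<p^*$, we show that any smooth bounded domain
lies in a finite-dimensional family of domains, on almost all of which the
problem has finitely many solutions. These solutions are non-degenerate and
have distinct energies, so that the extremal of the Sobolev inequality is unique
up to a constant factor. Generic finiteness is classical for $p=2$, but the
Sard--Smale theorem is not available for $p\ne2$. We replace it by an estimate
of the tangent cones of the solution set and the area formula. For $p=2$, we
also reach the critical exponent $q=2^*$, on an open and dense set of domains and
with no assumption on the energy.
\end{abstract}

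\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{eq:main}
 \begin{cases}
 -\Delta_pu=u^{q-1},\ \ u>0&\text{in}\ \ \Omega,\\
 u\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega),
 \end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\geq2$, $1<p<q$, and
$\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. We write $p^*=\frac{Np}{N-p}$ if $p<N$ and
$p^*=\infty$ if $p\geq N$. For $q\leq p^*$, all weak solutions in $W^{1,p}_0(\Omega)$
are bounded. The energy of a solution is
\[
 J(u)=\int_\Omega\Big(\frac1p|\nabla u|^p-\frac1qu^q\Big)\,\mathrm dx .
\]

Problem \eqref{eq:main} is the Euler--Lagrange equation for the sharp Sobolev constant
\begin{equation}\label{eq:sobolev}
 \lambda_{p,q}(\Omega)=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}
 \frac{\|\nabla u\|_{L^p}^p}{\|u\|_{L^q}^p}.
\end{equation}
For $q<p^*$, the extremals of \eqref{eq:sobolev} are the nonzero multiples of the
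solutions of least energy. The number of solutions depends strongly on
the domain. For uniqueness and non-degeneracy results in a ball, see
\cite{AY,AP}. Dumb-bell domains may carry many solutions \cite{Da88}. In a thin
annulus the extremals need not be radial \cite{Ka}, and their rotations then form a
continuum of solutions.

For $p=2$ and $q<2^*$, such a continuum is exceptional. The solution set is compact by
Gidas and Spruck \cite{GS}. By the transversality theory of Saut and Temam
\cite{ST}, see also Henry \cite{He}, all solutions are non-degenerate on a
generic domain. Hence there are finitely many of them. This leads to the following
question.

\begin{question}
Does \eqref{eq:main} have finitely many solutions on most domains when
$p\ne2$ and $q<p^*$, or when $p=2$ and $q=2^*$?
\end{question}

The classical argument fails in both cases. If $p\ne2$, the linearized operator
has the weight $|\nabla u|^{p-2}$, which vanishes or is infinite on the critical set of
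$u$. Its natural function space changes with $u$, and no setting is known in which
\eqref{eq:main} is given by a smooth Fredholm map. If $q=2^*$, the estimates
of \cite{GS} are not available. As far as we know, Question~A has not been
answered in either case. We describe the closest results.

Damascelli and Sciunzi \cite{DS} studied the critical set of positive solutions
and proved a Poincar\'e inequality with the weight $|\nabla u|^{p-2}$.
Castorina, Esposito and Sciunzi \cite{CES} developed the spectral theory of the
linearized operator at a fixed solution. Cingolani and Vannella \cite{CV} obtained
perturbation results of Marino--Prodi type for a class of quasilinear functionals.
There the functional is perturbed, so that the equation is changed.

Brasco and Lindgren \cite{BL} proved that the extremal of \eqref{eq:sobolev} is
unique up to a factor when $p>2$ and $q$ is close to $p$. They pass to the limit
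in normalized differences of solutions, and use the simplicity of the first
eigenvalue of the resulting weighted linear problem.

For $p=2$ and $q=2^*$, Bahri and Coron \cite{BC} proved that \eqref{eq:main} is
solvable if $\Omega$ has nontrivial $\mathbb Z_2$-homology. Bahri, Li and Rey
\cite{BLR} described the solutions of bounded energy which blow up as
$q\to2^*$, in terms of the Green function of $\Omega$.

\textbf{We answer Question~A affirmatively in both cases, in all dimensions and
for the whole range $1<p<q<p^*$. Only the domain is perturbed.}

For $h\in C_c^\infty(\R^N;\R^N)$ with $\|h\|_{C^3}$ small, put
$\Psi_h=\mathrm{id}+h$ and $\Omega_h=\Psi_h(\Omega)$. A solution is called
non-degenerate if its linearized equation has no nonzero solution in the
weighted energy space, see Definition~\ref{def:nondeg}. For $p=2$ this is the
usual notion. We can now state the main theorem.

\begin{theorem}\label{thm:main}
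Let $\Omega\subset\R^N$ be a smooth bounded domain, and suppose that either
\[
 \text{\rm(a)}\ \ N\geq2,\ \ 1<p<q<p^*,\qquad\text{or}\qquad
 \text{\rm(b)}\ \ N\geq3,\ \ p=2,\ \ q=2^*.
\]
Then for any integer $s\geq3$ and any $\eta>0$ there is
$h\in C_c^\infty(\R^N;\R^N)$ with $\|h\|_{C^s}<\eta$ such that \eqref{eq:main} has
finitely many solutions on $\Omega_h$. They are non-degenerate and their
energies are pairwise distinct.

In case {\rm(a)}, this holds for almost every small $h$ in a nonzero
finite-dimensional space of vector fields. In case {\rm(b)}, finiteness and
non-degeneracy persist on all smooth domains close to $\Omega_h$ in $C^3$.
\end{theorem}

\begin{remark}
In case (a), the extremal of $\lambda_{p,q}(\Omega_h)$ is therefore unique up to a
factor, however far $q$ is from $p$. By the example of the annulus, neither
this conclusion nor finiteness holds on all domains. In case (b), no bound on
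the energy is assumed, and the solution set may be empty.
\end{remark}

We deduce Theorem~\ref{thm:main} from a-priori estimates and the next result, in
which $q$ may also be critical or supercritical.

\begin{theorem}\label{thm:family}
Let $N\geq2$, $1<p<q<\infty$ and $M>0$. Let $\Omega\subset\R^N$ be a smooth bounded
domain and let $\omega\subset\R^N$ be an open set which meets every component of
$\partial\Omega$. Then there are a finite-dimensional space
$\{0\}\ne E\subset C_c^\infty(\omega;\R^N)$ and $\tau>0$ with the following property.
For almost every $h\in E$ with $\|h\|_{C^3}<\tau$, problem \eqref{eq:main} on
$\Omega_h$ has finitely many solutions with $u\leq M$. They are non-degenerate and
their energies are pairwise distinct.
\end{theorem}

\begin{remark}
For $p\ne2$, the good domains have full measure in the family and are dense in
$C^\infty$. We do not prove that they form an open or a residual set. The
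positivity of $u$ is used in Lemmas~\ref{lem:critical} and~\ref{lem:compact}, and
we make no claim about sign-changing solutions.
\end{remark}

The proof of Theorem~\ref{thm:family} has three steps. First, we use compactness and
unique continuation to choose finitely many boundary deformations which detect
every element of every linearized kernel. This way of selecting localized
perturbations is used for a semilinear equation by Ji and Pu \cite[Section~4]{JP}.
Second, we fix a solution $u$ and take limits of difference quotients of nearby
solutions $v$. Their equation has the weight $(|\nabla u|+|\nabla v|)^{p-2}$, which
lies on one side of $|\nabla u|^{p-2}$. This one-sided comparison confines all
the limits to a linear space of dimension at most $\dim E$. Third, we show that this
pointwise information gives a theorem of Sard type, although the solution set is not
known to be a manifold.

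In Section~2 we collect the properties of solutions and of the linearized equation.
Section~3 contains the a-priori estimates. Theorems~\ref{thm:family} and
\ref{thm:main} are proved in Section~4.

\section{Preliminaries}

Fix $p,q,M,\Omega$ and $\omega$ as in Theorem~\ref{thm:family}. The letters $c,C$ denote
positive constants. Let $\cS_h$ be the set of solutions of \eqref{eq:main} on
$\Omega_h$ with $u\leq M$. On $\Omega_h$, we write $\delta(x)=\dist(x,\partial\Omega_h)$
and denote the outer normal by $\nu$. For $u\in\cS_h$, set
\[
 \begin{gathered}
 \widehat u=u\circ\Psi_h,\qquad Z_u=\{\nabla u=0\},\qquad f(u)=u^{q-1},\\
 a(\xi)=|\xi|^{p-2}\xi,\qquad A_u=Da(\nabla u),\qquad \rho_u=|\nabla u|^{p-2}.
 \end{gathered}
\]
We shall use the elementary inequalities, valid for all $p>1$ and $\xi\neq0$,
\begin{equation}\label{eq:secant}
 c(|\xi|+|\xi'|)^{p-2}I\leq\int_0^1Da\big(\xi+t(\xi'-\xi)\big)\,\mathrm dt
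 \leq C(|\xi|+|\xi'|)^{p-2}I .
\end{equation}

\begin{lemma}\label{lem:regularity}
There are $0<\tau_0<\delta_0$ and $c>0$ such that the following hold for
$\|h\|_{C^3}<\tau_0$.
\begin{enumerate}
\item[\rm(i)] If $h_n\to h$ in $C^3$ and $u_n\in\cS_{h_n}$, then, along a subsequence,
$\widehat u_n\to\widehat u$ in $C^1(\overline\Omega)$ for some $u\in\cS_h$.
\item[\rm(ii)] Every $u\in\cS_h$ satisfies $u\geq c\delta$ in $\Omega_h$ and
$|\nabla u|\geq c$ in $\{\delta\leq3\delta_0\}$.
\item[\rm(iii)] Every $u\in\cS_h$ is real analytic in $\Omega_h\setminus Z_u$ and, for
some $\beta>0$, of class $C^{2,\beta}$ up to $\partial\Omega_h$ near $\partial\Omega_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Lie}, the functions $\widehat u$ are bounded in
$C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$. Testing \eqref{eq:main} with $u$ and
using Poincar\'e's inequality, we get $\|u\|_{L^\infty}^{q-p}\geq c$. Thus the limits in
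(i) are nontrivial. By the strong maximum principle and the Hopf lemma \cite{Va},
they are positive and satisfy $\partial_\nu u<0$. This proves (i), and it proves (ii) on the
compact set $\cS_0$. By (i), applied with $h_n\to0$, (ii) persists for small $h$.
Outside $Z_u$ the equation is locally uniformly elliptic, and (iii) follows from the
classical regularity theory.
\end{proof}

We take $\delta_0$ so small that $\{\delta<3\delta_0\}$ is a tubular neighborhood of
$\partial\Omega_h$ in $\Omega_h$. Shrinking $\omega$, we assume that
$\omega\subset\{\dist(\cdot,\partial\Omega)<\delta_0\}$. In the rest of this section, $h$
and $h_n$ belong to $C_c^\infty(\omega;\R^N)$ and have $C^3$ norm less than $\tau_0$. Then
$\Psi_h(\omega)=\omega$, so that $\omega$ meets every component of $\partial\Omega_h$.
Moreover, $\omega\cap\Omega_h\subset\{\delta<2\delta_0\}$.

The next lemma is essentially contained in \cite{DS}. We include a short proof.

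\begin{lemma}\label{lem:critical}
Let $u\in\cS_h$. Then $|Z_u|=0$, and every component of $\Omega_h\setminus Z_u$
contains a one-sided neighborhood of some component of $\partial\Omega_h$.
\end{lemma}

\begin{proof}
Since $\Delta_pu\in L^2$, the continuous field $X=a(\nabla u)$ belongs to
$H^1_{\rm loc}(\Omega_h)$ by Cianchi and Maz'ya \cite{CM}. Hence $DX=0$ almost everywhere
on $Z_u$. As $\dv X=-f(u)<0$, we have $|Z_u|=0$.

Suppose that a component $G$ of $\Omega_h\setminus Z_u$ satisfies
$\overline G\subset\Omega_h$. Then $X=0$ on $\partial G$, so that $X\in H^1_0(G)$ and
$\int_Gf(u)=-\int_G\dv X=0$, which is impossible. The conclusion now follows from
Lemma~\ref{lem:regularity}(ii).
\end{proof}

\begin{definition}\label{def:nondeg}
For $u\in\cS_h$, put
$\|\phi\|_u^2=\int_{\Omega_h}(\rho_u|\nabla\phi|^2+\phi^2)\,\mathrm dx$.
If $p\geq2$, let $\cH_u$ be the completion of $C_c^1(\Omega_h)$ in this norm. If $p<2$,
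let $\cH_u=\{\phi\in H^1_0(\Omega_h):\|\phi\|_u<\infty\}$. Define
\[
 Q_u(\phi,\zeta)=\int_{\Omega_h}\big(A_u\nabla\phi\cdot\nabla\zeta-f'(u)\phi\zeta\big)\,\mathrm dx,
 \qquad
 \mathcal N_u=\{\phi\in\cH_u:\,Q_u(\phi,\cdot)=0\ \text{on}\ \cH_u\}.
\]
We say that $u$ is non-degenerate if $\mathcal N_u=\{0\}$.
\end{definition}

The elements of $\cH_u$ are functions in
$L^2(\Omega_h)\cap H^1_{\rm loc}(\overline{\Omega_h}\setminus Z_u)$ with zero trace. For
$p\geq2$ we have $H_0^1(\Omega_h)\subset\cH_u$. By Lemma~\ref{lem:regularity}(ii) and
Hardy's inequality,
\begin{equation}\label{eq:hardy}
 0\leq f'(u)\leq\frac C\delta,\qquad
 \int_{\Omega_h}\frac{\phi^2}{\delta^2}
 \leq C\int_{\{\delta<3\delta_0\}}|\nabla\phi|^2+C\int_{\Omega_h}\phi^2 .
\end{equation}
In particular, $Q_u$ is bounded on $\cH_u$.

\begin{lemma}\label{lem:compact}
Let $h_n\to h$ and $\widehat u_n\to\widehat u$ be as in Lemma~\ref{lem:regularity}{\rm(i)}.
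Let $\phi_n$ be bounded in $\cH_{u_n}$ if $p\geq2$, and in $H^1_0(\Omega_{h_n})$ if $p<2$.
If $\phi_n\to0$ in $L^2_{\rm loc}(\Omega_h\setminus Z_u)$, then $\|\phi_n\|_{L^2}\to0$.
In particular, the embedding $\cH_u\subset L^2(\Omega_h)$ is compact.
\end{lemma}

\begin{proof}
By \eqref{eq:hardy}, the integral of $\phi_n^2$ over the $\varepsilon$-neighborhood of
$\partial\Omega_{h_n}$ is at most $C\varepsilon^2$. It remains to consider a neighborhood of $Z_u$.
For $p<2$, it suffices to use the Sobolev inequality and $|Z_u|=0$.

Let $p\geq2$ and $\sigma>0$. Choose a cut-off function
$\chi\in C_c^\infty(\{\delta>2\delta_0\})$, equal to $1$ near $Z_u$, such that
$|\nabla u|<\sigma$ on its support. For large $n$ we have $|\nabla u_n|<\sigma$ and
$f(u_n)\geq c$ there, with $c$ independent of $\sigma$. For $\phi\in C_c^1(\Omega_{h_n})$,
we test the equation of $u_n$ with $\chi\phi^2$ and obtain
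\[
 c\int\chi\phi^2\leq
 2\sigma^{p/2}\Big(\int\chi\phi^2\Big)^{1/2}\Big(\int\rho_{u_n}|\nabla\phi|^2\Big)^{1/2}
 +\sigma^{p-1}\int|\nabla\chi|\phi^2 .
\]
By density this holds for $\phi_n$. The last integral then tends to zero, since
$\nabla\chi$ is supported away from $Z_u$. Thus
$\limsup_n\int\chi\phi_n^2\leq C\sigma^p$, and we let $\sigma\to0$.

For the last assertion, take $u_n=u$ and a weakly null sequence in $\cH_u$, and
apply Rellich's theorem away from $Z_u$.
\end{proof}

We turn to the Pohozaev identity and its linearization. For
$k\in C_c^\infty(\omega;\R^N)$, write $\tilde k=k\circ\Psi_h^{-1}$. Summing over
repeated indices, define
\begin{align*}
 \cP(k,u)&=\int_{\Omega_h}\Big[\Big(\frac{|\nabla u|^p}p-\frac{u^q}q\Big)\dv\tilde k
   -\partial_iu\,a_j(\nabla u)\,\partial_j\tilde k_i\Big]\mathrm dx,\\
 B_u(k,\phi)&=\int_{\Omega_h}\Big[\big(a(\nabla u)\cdot\nabla\phi-f(u)\phi\big)\dv\tilde k
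   -\big(\partial_i\phi\,a_j(\nabla u)+\partial_iu\,(A_u\nabla\phi)_j\big)\partial_j\tilde k_i\Big]\mathrm dx .
\end{align*}
Thus $B_u(k,\cdot)$ is the derivative of $\cP(k,\cdot)$ at $u$. Both integrands are
supported in $\omega$, where $|\nabla u|\geq c$.

\begin{lemma}\label{lem:uc}
Let $u\in\cS_h$.
\begin{enumerate}
\item[\rm(i)] Let $\phi\in H^1_{\rm loc}(\overline{\Omega_h}\setminus Z_u)$ have zero trace
and solve
\begin{equation}\label{eq:linear}
 \dv(A_u\nabla\phi)+f'(u)\phi=0\ \ \text{in}\ \ \Omega_h\setminus Z_u .
\end{equation}
If $B_u(k,\phi)=0$ for all $k\in C_c^\infty(\omega;\R^N)$, then $\phi=0$.
\item[\rm(ii)] If $v\in\cS_h$ and $\cP(k,u)=\cP(k,v)$ for all
$k\in C_c^\infty(\omega;\R^N)$, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_0\in\partial\Omega_h$, and choose coordinates in which $e_N$ is the inner normal
at $x_0$. Near $x_0$, the function $\partial_Nu$ is positive, is $C^{1,\beta}$ up to the
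boundary, and solves \eqref{eq:linear}. Hence $\psi=\phi/\partial_Nu$ has zero trace and
\begin{equation}\label{eq:quotient}
 \dv\big((\partial_Nu)^2A_u\nabla\psi\big)=0 .
\end{equation}
This equation is uniformly elliptic with $C^{1,\beta}$ coefficients. So $\psi$ and $\phi$
are $C^1$ up to the boundary.

Write the integrand of $B_u(k,\phi)$ as $T_{ij}\partial_j\tilde k_i$. It follows from
\eqref{eq:main} and \eqref{eq:linear} that $\partial_jT_{ij}=0$ in
$\Omega_h\setminus Z_u$. On the boundary, $\nabla u$ and $\nabla\phi$ are normal and
$A_u\nu=(p-1)\rho_u\nu$. The divergence theorem gives
\[
 B_u(k,\phi)=-(p-1)\int_{\partial\Omega_h}\rho_u\,\partial_\nu u\,\partial_\nu\phi\;
 \tilde k\cdot\nu\,\mathrm dS .
\]
Therefore $\partial_\nu\phi=0$ on $\omega\cap\partial\Omega_h$. Near a point of this set,
we extend $\psi$ by zero and the coefficients of \eqref{eq:quotient} as Lipschitz
functions. Unique continuation for elliptic equations with Lipschitz principal
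coefficients and bounded lower order coefficients \cite{AKS} shows that $\phi=0$ near
that point. By Lemma~\ref{lem:critical}, $\phi$ vanishes on an open subset of each
component of $\Omega_h\setminus Z_u$. Since \eqref{eq:linear} has analytic
coefficients, $\phi=0$.

(ii) In the same way,
\[
 \cP(k,u)=-\frac{p-1}p\int_{\partial\Omega_h}|\nabla u|^p\,\tilde k\cdot\nu\,\mathrm dS .
\]
Hence $u$ and $v$ have the same Cauchy data on $\omega\cap\partial\Omega_h$. Near a point
$x_0$ of this set, define $U,V\in C^{2,\beta}$ for small $t\geq0$ by
$u(x',U(x',t))=t=v(x',V(x',t))$. Both functions solve the same elliptic equation
$b_{ij}(\nabla U)\partial_{ij}U=f(t)$, with smooth $b_{ij}$. Thus $U-V$ solves a linear
elliptic equation with $C^1$ principal coefficients and bounded first order
coefficients, and has zero Cauchy data on $\{t=0\}$. By \cite{AKS}, $u=v$ near $x_0$.

Let $G$ be a component of $\Omega_h\setminus Z_u$. The set of points of $G$ near which
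$u=v$ is open, and it is nonempty by Lemma~\ref{lem:critical}. At a limit point in $G$
we have $\nabla v=\nabla u\ne0$, so that both functions are analytic there. Hence this set is
also closed in $G$. Since $|Z_u|=0$, we conclude that $u=v$.
\end{proof}

\section{A-priori estimates}

Here we bound all solutions on domains close to a given one. In this section the
fields $h$ have arbitrary compact support. We start from the known Liouville theorems.

\begin{lemma}\label{lem:liouville}
Let $1<p<q<p^*$ and let $D$ be $\R^N$ or a half-space. There is no function
$v\in C^{1,\alpha}_{\rm loc}(\overline D)$ with bounded gradient such that
$-\Delta_pv=v^{q-1}$ and $v>0$ in $D$, $v=0$ on $\partial D$, and $v$ attains its supremum in $D$.
\end{lemma}

For $D=\R^N$ this is due to Serrin and Zou \cite{SZ}. For a half-space and $p<N$, it is
contained in the Liouville theorem of Zou \cite{Zou}. For a half-space and $p\geq2$, such a function
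would be strictly increasing in the normal direction, by Dancer \cite{Da92} if $p=2$ and by
Farina, Montoro and Sciunzi \cite{FMS} if $p>2$.

\begin{proposition}\label{prop:sub}
Let $1<p<q<p^*$. There are $M,\tau_1>0$ such that every solution of \eqref{eq:main} on
$\Omega_h$ with $\|h\|_{C^3}<\tau_1$ satisfies $u\leq M$.
\end{proposition}

\begin{proof}
We follow \cite{GS}. Otherwise, there are $h_n\to0$ in $C^3$ and solutions $u_n$ with
$M_n=u_n(x_n)=\max u_n\to\infty$. The functions
$v_n(x)=M_n^{-1}u_n(x_n+M_n^{-(q-p)/p}x)$ solve the same equation, and
$0<v_n\leq v_n(0)=1$. By \cite{Lie} they are bounded in $C^{1,\alpha}$ up to the boundary.
In particular, the origin stays at a positive distance from the boundary. A subsequence
converges to a function excluded by Lemma~\ref{lem:liouville}.
\end{proof}

In the rest of this section, $N\geq3$, $p=2$ and $q=2^*$. We use two known estimates.

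\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $-\Delta u=u^{2^*-1}$ and $u>0$ in a ball $B_{3R}$, then
$\max_{\overline B_R}u\cdot\min_{\overline B_{2R}}u\leq C(N)R^{2-N}$.
\item[\rm(ii)] There are $\delta_1,C>0$ such that, for $\|h\|_{C^3}$ small, every solution
of \eqref{eq:main} on $\Omega_h$ satisfies $u\leq C$ in $\{\delta\leq\delta_1\}$.
\end{enumerate}
\end{lemma}

Part (i) is Schoen's Harnack inequality, see Li and Zhang \cite{LZ}. Part (ii) is the
boundary estimate of de Figueiredo, Lions and Nussbaum \cite{FLN}, see also Han \cite{Han}.
It is obtained by testing with the first eigenfunction and by moving planes after
Kelvin transforms in exterior balls. The constants in that argument are uniform on a small
$C^3$ neighborhood of $\Omega$.

Let $G=\Gamma-H$ be the Green function of $-\Delta$ in $\Omega$, where $\Gamma$ is the
fundamental solution. As in \cite{BLR}, for distinct $\xi_1,\dots,\xi_m\in\Omega$ and
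$b_1,\dots,b_m>0$, we consider
\[
 F_\Omega(\xi,b)=\sum_ib_i^2H(\xi_i,\xi_i)-\sum_{i\ne j}b_ib_jG(\xi_i,\xi_j).
\]
We call $\Omega$ \emph{regular} if $F_\Omega$ has no critical point for any $m\geq1$.

\begin{proposition}\label{prop:crit}
If $\Omega$ is regular, then the conclusion of Proposition~\ref{prop:sub} holds for
$p=2$ and $q=2^*$.
\end{proposition}

\begin{proof}
Suppose that $h_n\to0$ in $C^3$ and that $u_n$ are solutions on $\Omega_{h_n}$ with
$M_n=u_n(x_n)=\max u_n\to\infty$. By Lemma~\ref{lem:known}(ii), we may assume that
$x_n\to\bar x\in\Omega$. Fix $R>0$ with $\overline B_{4R}(\bar x)\subset\Omega$.
Lemma~\ref{lem:known}(i) gives points $y_n\in\overline B_{2R}(x_n)$ with
$u_n(y_n)\leq CM_n^{-1}$. The Green functions of $\Omega_{h_n}$ have a uniform positive lower bound
on compact subsets of $\Omega\times\Omega$. By Green's formula at $y_n$,
\[
 \int_Ku_n^{2^*}\leq M_n\int_Ku_n^{2^*-1}\leq C_K
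 \quad\text{for every compact}\ K\subset\Omega .
\]
Small $L^{2^*}$ norm on a ball implies a bound on the concentric ball of half the radius.
Hence, along a subsequence, $u_n$ is locally bounded outside a finite set
$\Sigma\subset\Omega$ which contains $\bar x$.

Since $u_n$ is superharmonic, its mean over $B_R(y_n)$ is at most $CM_n^{-1}$. Applying
Harnack's inequality to $-\Delta u_n=u_n^{2^*-2}u_n$, we find that $M_nu_n$ is bounded on
compact subsets of $\Omega\setminus\Sigma$. For a small fixed $\varepsilon>0$, the function
$2-\delta^2/\varepsilon^2$ is a positive supersolution of this linear equation in
$\{\delta<\varepsilon\}$, by Lemma~\ref{lem:known}(ii). Thus $M_nu_n$ is bounded near the boundary
as well, and so is its gradient. Along a subsequence, $M_nu_n$ converges in
$C^1_{\rm loc}(\Omega\setminus\Sigma)$ to a nonnegative harmonic function $\mathcal G$ which
vanishes on $\partial\Omega$.

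By the gradient estimate, $u_n\geq M_n/2$ on a ball of radius $cM_n^{-2/(N-2)}$ about $x_n$.
Green's formula then gives $\mathcal G\geq cG(\cdot,\bar x)$. By B\^ocher's theorem,
\[
 \mathcal G=\sum_{i=1}^mb_iG(\cdot,\xi_i),\qquad m\geq1,\ \ b_i>0,\ \ \xi_i\in\Sigma .
\]

For small $r>0$, the Pohozaev identities on $B_r(\xi_i)$ read
\begin{align*}
 \int_{\partial B_r(\xi_i)}\Big(\partial_\nu u_n\nabla u_n-\frac12|\nabla u_n|^2\nu
   +\frac{u_n^{2^*}}{2^*}\nu\Big)\mathrm dS&=0,\\
 \int_{\partial B_r(\xi_i)}\Big(\frac{N-2}2u_n\partial_\nu u_n+r(\partial_\nu u_n)^2
   -\frac r2|\nabla u_n|^2+\frac r{2^*}u_n^{2^*}\Big)\mathrm dS&=0 .
\end{align*}
Write $\mathcal G=b_i\Gamma(\cdot,\xi_i)+R_i$, with $R_i$ harmonic near $\xi_i$. We multiply
both identities by $M_n^2$, let $n\to\infty$, and then let $r\to0$. The limits are
$-b_i\nabla R_i(\xi_i)=0$ and $-\frac{N-2}2b_iR_i(\xi_i)=0$. Since
\[
 \partial_{b_i}F_\Omega=-2R_i(\xi_i),\qquad \nabla_{\xi_i}F_\Omega=-2b_i\nabla R_i(\xi_i),
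\]
the point $(\xi,b)$ is critical for $F_\Omega$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $k_0\in C_c^\infty(\R^N;\R^N)$ be equal to $\nu$ on $\partial\Omega$. Then
$\Omega_{tk_0}$ is regular for almost every small $t$.
\end{lemma}

\begin{proof}
Fix $m$, and let $G_t$ be the Green function of $\Omega_{tk_0}$. The function
$F(t,\xi,b)=F_{\Omega_{tk_0}}(\xi,b)$ is smooth. For small $t$, the normal velocity $V_t$ of
$\partial\Omega_{tk_0}$ is positive. By Hadamard's formula and the Hopf lemma,
\[
 \partial_tF=-\int_{\partial\Omega_{tk_0}}
 \Big(\sum_ib_i\,\partial_\nu G_t(\cdot,\xi_i)\Big)^2V_t\,\mathrm dS<0 .
\]
Thus $\{F=0\}$ is a smooth hypersurface. By homogeneity in $b$, a critical point of
$F(t,\cdot,\cdot)$ lies on this hypersurface, and it is a critical point of the
function $t$ restricted to it. By Sard's theorem, such values of $t$ form a null set.
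We finish by taking the union over $m$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:family} and~\ref{thm:main}}

We return to the setting of Section~2. We first choose the space $E$. Then we estimate
the tangent cones of the solution set, and prove the theorem of Sard type which
uses this estimate.

\begin{proposition}\label{prop:E}
There are a finite-dimensional space $\{0\}\ne E\subset C_c^\infty(\omega;\R^N)$ and
$\tau\in(0,\tau_0)$ such that the following hold for $h\in E$ with $\|h\|_{C^3}<\tau$ and
$u,v\in\cS_h$.
\begin{enumerate}
\item[\rm(i)] If $\phi\in\mathcal N_u$ and $B_u(k,\phi)=0$ for all $k\in E$, then $\phi=0$.
\item[\rm(ii)] If $\cP(k,u)=\cP(k,v)$ for all $k\in E$, then $u=v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k_1,k_2,\dots$ be nonzero fields which are dense in $C_c^\infty(\omega;\R^N)$ for the
$C^1$ norm, and put $E_n=\operatorname{span}\{k_1,\dots,k_n\}$. Suppose that, for each large
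$n$, the assertion fails for $E=E_n$ and $\tau=1/n$, at some $h_n\in E_n$.

\smallskip
\noindent\textit{Case 1: {\rm(i)} fails along a subsequence.} There are $u_n\in\cS_{h_n}$ and
$\phi_n\in\mathcal N_{u_n}$ with $\|\phi_n\|_{L^2}=1$ and $B_{u_n}(k_j,\phi_n)=0$ for $j\leq n$.
We may assume that $\widehat u_n\to u\in\cS_0$ in $C^1$. It follows from
$Q_{u_n}(\phi_n,\phi_n)=0$ and \eqref{eq:hardy} that
\[
 \int\rho_{u_n}|\nabla\phi_n|^2\leq C\int\frac{\phi_n^2}\delta\leq C\|\phi_n\|_{u_n}.
\]
So $\|\phi_n\|_{u_n}\leq C$, and a subsequence of $\phi_n\circ\Psi_{h_n}$ converges weakly in
$H^1_{\rm loc}(\overline\Omega\setminus Z_u)$. The limit $\phi$ has zero trace, solves
\eqref{eq:linear}, and is nonzero by Lemma~\ref{lem:compact}. After pulling back to $\Omega$, the
coefficients of $B_{u_n}(k_j,\cdot)$ converge uniformly. Hence $B_u(k_j,\phi)=0$ for all $j$.
This contradicts Lemma~\ref{lem:uc}(i).

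\smallskip
\noindent\textit{Case 2: {\rm(ii)} fails along a subsequence.} There are $u_n\ne v_n$ in
$\cS_{h_n}$ with $\cP(k_j,u_n)=\cP(k_j,v_n)$ for $j\leq n$. We may assume that
$\widehat u_n$ and $\widehat v_n$ converge in $C^1$. By Lemma~\ref{lem:uc}(ii), they have the same
limit $u$. Put $\phi_n=(v_n-u_n)/\|v_n-u_n\|_{L^2}$. We test the difference of the two equations
with $\phi_n$. By \eqref{eq:secant} and \eqref{eq:hardy},
\[
 \int(|\nabla u_n|+|\nabla v_n|)^{p-2}|\nabla\phi_n|^2\leq C .
\]
Thus $\phi_n$ is bounded in $\cH_{u_n}$ if $p\geq2$, and in $H^1_0(\Omega_{h_n})$ if $p<2$. As in
Case~1, we obtain a nonzero limit $\phi$ which has zero trace and solves \eqref{eq:linear}. By
the mean value theorem,
\[
 B_u(k_j,\phi)=\lim_{n\to\infty}\frac{\cP(k_j,v_n)-\cP(k_j,u_n)}{\|v_n-u_n\|_{L^2}}=0
 \quad\text{for all}\ j .
\]
This again contradicts Lemma~\ref{lem:uc}(i).
\end{proof}

We fix $E$ and $\tau$ as above, put $d=\dim E$, and equip $E$ with a Euclidean norm. Consider
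\[
 \cS=\{(h,\widehat u):\,h\in E,\ \|h\|_{C^3}<\tau,\ u\in\cS_h\}\subset E\times L^2(\Omega).
\]
For $(h,\widehat u)\in\cS$, define the linear space
\[
 \cT_u=\big\{(k,w\circ\Psi_h):\,k\in E,\ w\in\cH_u,\
 Q_u(w,\zeta)+B_u(k,\zeta)=0\ \text{for all}\ \zeta\in\cH_u\big\}.
\]
Let $\pi$ denote the projection onto $E$. Since $Q_u$ is symmetric, each $k\in\pi(\cT_u)$
satisfies $B_u(k,\phi)=0$ for all $\phi\in\mathcal N_u$. By Proposition~\ref{prop:E}(i), these are
$\dim\mathcal N_u$ independent conditions on $k$. The kernel of $\pi$ on $\cT_u$ is isomorphic to
$\mathcal N_u$. Therefore
\begin{equation}\label{eq:dimension}
 \dim\pi(\cT_u)\leq d-\dim\mathcal N_u,\qquad \dim\cT_u\leq d .
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $(h_n,\widehat u_n),(h,\widehat u)\in\cS$ and $t_n\to0^+$ satisfy
$|h_n-h|+\|\widehat u_n-\widehat u\|_{L^2}\leq Ct_n$. Then, along a subsequence,
$t_n^{-1}(h_n-h,\widehat u_n-\widehat u)$ converges strongly in $E\times L^2(\Omega)$ to some
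$(k,\widehat w)\in\cT_u$. Moreover,
\begin{equation}\label{eq:energy}
 t_n^{-1}\big(J(u_n)-J(u)\big)\to\cP(k,u).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $(h_n-h)/t_n\to k$. All integrals below are over $\Omega_h$. Put
\[
 \Theta_n=\Psi_{h_n}\circ\Psi_h^{-1}=\mathrm{id}+(h_n-h)\circ\Psi_h^{-1},\qquad
 v_n=u_n\circ\Theta_n,\qquad w_n=\frac{v_n-u}{t_n}.
\]
Then $\|w_n\|_{L^2}\leq C$, and $v_n\to u$ in $C^1(\overline{\Omega_h})$ by
Lemma~\ref{lem:regularity}(i). With $P_n=D\Theta_n$, the equation of $u_n$ becomes
\[
 \int\det P_n\,\big[P_n^{-1}a(P_n^{-T}\nabla v_n)\cdot\nabla\zeta-f(v_n)\zeta\big]=0,
 \qquad\zeta\in H^1_0(\Omega_h).
\]
We subtract the equation of $u$ and divide by $t_n$. This gives
\begin{equation}\label{eq:difference}
 \int\big(A_n\nabla w_n\cdot\nabla\zeta-c_nw_n\zeta\big)+B_n(\zeta)=0,
\end{equation}
where
\begin{gather*}
 A_n=\int_0^1Da\big(\nabla u+t\nabla(v_n-u)\big)\,\mathrm dt,\qquad
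 c_n=\int_0^1f'\big(u+t(v_n-u)\big)\,\mathrm dt,\\
 B_n(\zeta)=\frac1{t_n}\int\Big[\big(\det P_n\,P_n^{-1}a(P_n^{-T}\nabla v_n)-a(\nabla v_n)\big)
 \cdot\nabla\zeta-(\det P_n-1)f(v_n)\zeta\Big].
\end{gather*}
We have $P_n=I$ outside $\omega$, and $(P_n-I)/t_n\to D\tilde k$ uniformly. Hence the coefficients
of $B_n$ are supported in $\omega$ and converge uniformly to those of $B_u(k,\cdot)$. Also,
$0\leq c_n\leq C/\delta$.

Put $\rho_n=(|\nabla u|+|\nabla v_n|)^{p-2}$ and $I_n=\int\rho_n|\nabla w_n|^2$. Take $\zeta=w_n$ in
\eqref{eq:difference}. By \eqref{eq:secant} and \eqref{eq:hardy}, $I_n$ is finite and
$I_n\leq C(1+I_n^{1/2})$. Thus $I_n\leq C$, and for any neighborhood $O$ of $Z_u$,
\begin{equation}\label{eq:tail}
 \Big|\int_OA_n\nabla w_n\cdot\nabla\zeta\Big|\leq C\Big(\int_O\rho_n|\nabla\zeta|^2\Big)^{1/2}.
\end{equation}
We now separate the two ranges of $p$.

\smallskip
\noindent\textit{Case 1: $p\geq2$.} Here $\rho_u\leq\rho_n\leq C$. So $w_n$ is bounded in $\cH_u$. By
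Lemma~\ref{lem:compact}, a subsequence converges to some $w$ weakly in $\cH_u$ and strongly in
$L^2$. We take $\zeta\in C_c^1(\Omega_h)$. Then the right-hand side of \eqref{eq:tail} is at most
$C_\zeta|O|^{1/2}$.

\smallskip
\noindent\textit{Case 2: $p<2$.} Here $c\leq\rho_n\leq\rho_u$. So a subsequence of $w_n$ converges to
some $w$ weakly in $H^1_0(\Omega_h)$ and strongly in $L^2$. By lower semicontinuity away from $Z_u$,
we have $w\in\cH_u$. We take any $\zeta\in\cH_u$. Then the right-hand side of \eqref{eq:tail} is at
most $C(\int_O\rho_u|\nabla\zeta|^2)^{1/2}$.

\smallskip
In both cases the bound tends to zero, uniformly in $n$, as $O$ shrinks to the null set $Z_u$.
Outside $O$, we have $A_n\to A_u$ uniformly. Moreover, $c_n\zeta\to f'(u)\zeta$ in $L^2$, by
\eqref{eq:hardy} and dominated convergence. Passing to the limit in \eqref{eq:difference}, we get
\[
 Q_u(w,\zeta)+B_u(k,\zeta)=0
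\]
for all $\zeta$ in a dense subspace of $\cH_u$. Hence $(k,w\circ\Psi_h)\in\cT_u$.

Finally, the change of variables $\Theta_n$ gives $J(u_n)=J(v_n)+t_n\cP(k,u)+o(t_n)$. Since $u$ is a
critical point of $J$ on $\Omega_h$, Taylor's formula and \eqref{eq:secant} give
\[
 |J(v_n)-J(u)|\leq Ct_n^2\Big(I_n+\int\frac{w_n^2}\delta\Big)\leq Ct_n^2 .
\]
This proves \eqref{eq:energy}.
\end{proof}

The next lemma requires no continuity of the spaces $T_z$ with respect to $z$. It is a variant of the classical
criterion for rectifiability in terms of cones, see Federer \cite[Section~3.3]{Fe}.

\begin{lemma}\label{lem:sard}
Let $Y$ be a separable Hilbert space, let $\pi:Y\to\R^d$ be bounded and linear, and let
$S\subset Y$. Suppose that for each $z\in S$ there is a linear space $T_z\subset Y$ with
$\dim T_z\leq d$ and $\pi(T_z)\ne\R^d$, which has the following property. Whenever $z_n\in S\setminus\{z\}$ and
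$z_n\to z$, a subsequence of $(z_n-z)/\|z_n-z\|$ converges strongly to an element of $T_z$. Then
$\pi(S)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $(L_i)$ be a dense sequence in the space of bounded linear maps $Y\to\R^d$. For $z\in S$, some
$L_i$ is injective on $T_z$. By the hypothesis on sequences, there is then an integer $j\geq1$ such that
\[
 \|z'-z\|\leq j\,|L_i(z'-z)|\quad\text{for all}\ z'\in S\ \text{with}\ \|z'-z\|<1/j .
\]
We split $S$ according to the pair $(i,j)$, and then into countably many pieces of diameter less than
$1/j$. It suffices to treat one piece. It has the form $g(D)$, where $D\subset\R^d$ and $g$, the inverse
of $L_i$ on this piece, is Lipschitz and injective.

Extend $\pi\circ g$ to a Lipschitz map $\Phi:\R^d\to\R^d$. Let $D'$ be the set of points of $D$ at which
$\overline D$ has density one and $\Phi$ is differentiable. Then $D\setminus D'$ is null, and so is its image
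under $\Phi$. Let $y\in D'$ and $|e|=1$. There are $y_n\in D\setminus\{y\}$ with $y_n\to y$ and
$(y_n-y)/|y_n-y|\to e$. The quotients $(g(y_n)-g(y))/|y_n-y|$ are bounded, so a subsequence converges to
an element of $T_{g(y)}$. Hence $D\Phi(y)e\in\pi(T_{g(y)})$. It follows that $\det D\Phi=0$ on $D'$. By the area
formula \cite[3.2.3]{Fe}, $\Phi(D')$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $S_1$ be the set of $(h,\widehat u)\in\cS$ with $\mathcal N_u\ne\{0\}$. By
Lemma~\ref{lem:tangent} and \eqref{eq:dimension}, Lemma~\ref{lem:sard} applies to $S_1$ with the
spaces $\cT_u$. Thus $\pi(S_1)$ is null in $E$.

Let $h\in E\setminus\pi(S_1)$ with $\|h\|_{C^3}<\tau$, so that all elements of $\cS_h$ are non-degenerate. Suppose
that $\cS_h$ is infinite. By Lemma~\ref{lem:regularity}(i), there are $u_n\ne u$ in $\cS_h$ with $u_n\to u$. We apply
Lemma~\ref{lem:tangent} with $h_n=h$ and $t_n=\|\widehat u_n-\widehat u\|_{L^2}$. It gives
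$(0,\widehat w)\in\cT_u$ with $\|\widehat w\|_{L^2}=1$. Then $\mathcal N_u\ne\{0\}$, which is a contradiction. Hence
$\cS_h$ is finite.

It remains to separate the energies. Let $S_2\subset E\times L^2(\Omega)^2$ be the set of triples
$(h,\widehat u,\widehat v)$ such that $(h,\widehat u)$ and $(h,\widehat v)$ belong to $\cS\setminus S_1$, $u\ne v$ and
$J(u)=J(v)$. To such a triple we assign the space
\[
 T=\big\{(k,\widehat w_1,\widehat w_2):\,(k,\widehat w_1)\in\cT_u,\ (k,\widehat w_2)\in\cT_v,\
 \cP(k,u)=\cP(k,v)\big\}.
\]
Since $u$ and $v$ are non-degenerate, $\pi$ is injective on $T$. By Proposition~\ref{prop:E}(ii),
$\pi(T)\ne E$. The hypothesis on sequences in Lemma~\ref{lem:sard} follows from Lemma~\ref{lem:tangent} and
\eqref{eq:energy}. Thus $\pi(S_2)$ is null, and all the conclusions hold for $h$ outside
$\pi(S_1)\cup\pi(S_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
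In case (a), we take $M$ from Proposition~\ref{prop:sub} and apply Theorem~\ref{thm:family}. For small $h$, the
restriction $u\leq M$ excludes no solution. Since $E$ is finite-dimensional, we can choose $h$ with
$\|h\|_{C^s}<\eta$.

In case (b), Lemma~\ref{lem:regular} gives a field $g$, arbitrarily small in $C^s$, such that $\Omega_g$ is regular. By
Proposition~\ref{prop:crit}, there are a constant $M$ and a $C^3$ neighborhood $\mathcal U$ of $\Omega_g$ such that
$u\leq M$ for all solutions on all domains in $\mathcal U$. We apply Theorem~\ref{thm:family} to $\Omega_g$. It gives a field $g'$,
arbitrarily small in $C^s$, such that $(\Omega_g)_{g'}$ lies in the interior of $\mathcal U$ and has the required
properties. This domain is $\Omega_h$ with $h=g+g'\circ\Psi_g$, and we may arrange that $\|h\|_{C^s}<\eta$.

Finally, suppose that there are degenerate solutions $u_n$ on smooth domains converging to $\Omega_h$ in $C^3$.
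They satisfy $u_n\leq M$, so that a subsequence converges in $C^1$ to a solution $u$ on $\Omega_h$. Since $p=2$,
elements of $\mathcal N_{u_n}$ of unit $L^2$ norm are bounded in $H^1_0$. A subsequence converges to a nonzero element of
$\mathcal N_u$, which is impossible. Thus all solutions on domains near $\Omega_h$ are non-degenerate. They are isolated by the
implicit function theorem and form a compact set, so there are finitely many of them.
\end{proof}

\end{document}
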